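\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newcommand{\D}{{\mathcal D}^{1,2}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Minimizers for Hardy quotients under domain perturbations:
a short proof without compact imbeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pinchover and Tintarev proved that if the infimum of the quotient
$\int|\nabla u|^2/\int V|u|^2$ drops when a relatively compact set is
added to the domain, then the new infimum is uniquely attained. We give
a short proof of this theorem under its original hypotheses. A minimizer
is obtained as a weak limit of the absolute values of a minimizing
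sequence. The sequence is not decomposed, and no compact imbedding is used.
\end{abstract}

\section{Introduction}
Fix a domain $X\subset\R^N$ and a potential $0\le V\in L^p_{loc}(X)$,
$V\not\equiv0$, with $p>N/2$. Put
\[
\|u\|=\Big(\int_X|\nabla u|^2\Big)^{1/2},\qquad
\|u\|_V=\Big(\int_X V|u|^2\Big)^{1/2}.
\]
For an open set $\Omega\subset X$, the completion of $C_0^\infty(\Omega)$
in the norm $\|\cdot\|$ is denoted by $\D(\Omega)$, and its elements are
extended by zero to $X$. The notation $B\Subset X$ means that
$\overline B$ is a compact subset of $X$. We are concerned with the
attainment of
\begin{equation}\label{mu}
\mu_\Omega=\inf\left\{\frac{\|u\|^2}{\|u\|_V^2}\;:\;
u\in\D(\Omega),\ \|u\|_V\neq0\right\},
\end{equation}
where $\inf\emptyset=\infty$. The standing hypothesis is the Hardy-type
inequality
\begin{equation}\label{Hardy}
\mu_X>0 .
\end{equation}
It makes $\|\cdot\|_V$ continuous on $\D(X)$, so the infimum in
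\eqref{mu} may be taken over $C_0^\infty(\Omega)$. It also forces $V$ to
be locally integrable, so for $N=1$ we may assume $p\ge1$. We work with
real functions; complex ones are treated by separating real and imaginary
parts.

The condition $p>N/2$ enters the proof of the main theorem only through
the following form of Sobolev's inequality. Its routine verification is
given in Section~\ref{secSob}.

\begin{lemma}\label{lemSob}
The space $\D(X)$ is continuously imbedded in $H^1_{loc}(X)$. Moreover,
there is $q>2$ such that for each nonnegative $W\in L^p(X)$ with compact
support in $X$,
\begin{equation}\label{Sob}
\int_X W|u|^q\le C_W\|u\|^q\qquad\text{for all } u\in\D(X).
\end{equation}
\end{lemma}

Our aim is a simpler proof of the main theorem of Pinchover and Tintarev
\cite[Theorem~1.2]{PT}.

\begin{theorem}\label{main}
Let $\Omega\subset X$ be a domain with $0<\mu_X<\mu_\Omega$. There are
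open sets $B\Subset X$ for which $\Omega\cup B$ is connected and
\begin{equation}\label{gap}
\mu_{\Omega\cup B}<\mu_\Omega .
\end{equation}
For every set $B$ with these properties, $\mu_{\Omega\cup B}$ is attained,
and the minimizer is unique up to a constant factor.
\end{theorem}

Many results deduce attainment from a strict inequality like \eqref{gap};
see, for instance, \cite{BM,MMP}. The proof in \cite{PT} splits a
minimizing sequence into its weak limit and a remainder, and expands both
integrals accordingly. It then estimates the localized remainder by
repeated use of the Rellich--Kondrachov theorem, and concludes that no
mass is lost. Fall and Musina \cite[Theorem~2.2]{FM} follow the same plan
for a boundary singularity. Gap theorems for more general weights rest on
concentration compactness \cite{S,T} or on criticality theory; Das and
Pinchover \cite{DP} develop both approaches.

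The proof below never shows that a sequence converges strongly, even
locally, and it never evaluates the mass of the limit. The triangle
inequality and \eqref{gap} keep a minimizing sequence $u_k$ away from zero
in $L^2(W\,dx)$, for a suitable compactly supported $W$. By \eqref{Sob}
and H\"older's inequality, the same is then true in $L^1(W\,dx)$. But the
$L^1$ norm is a \emph{linear} functional of $|u_k|$, so this bound survives
weak convergence. Hence $|u_k|$ has a nonzero weak limit point, and any
such point is a minimizer.

The individual devices have precedents. The cutoff is that of \cite{PT},
and an inequality similar to \eqref{cut} below appears in
\cite[Lemma~2.1]{FM}. The use of positivity and an $L^q$ bound in place of
compactness is borrowed from the work of Gross \cite{G} on ground states
of positivity preserving operators. The weak lower semicontinuity of
nonnegative forms and the sign argument for uniqueness are classical. The
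contribution here is to combine these so that the compactness analysis
becomes unnecessary.

We also treat the companion result \cite[Theorem~1.4]{PT}, in which
\eqref{gap} is deduced from criticality. Recall that $-\Delta-\mu V$ is
\emph{critical} in $\Omega$ if it has a ground state there, that is, a
positive solution of minimal growth at infinity in $\Omega$.

\begin{theorem}\label{critical}
Let $\Omega\subset X$ be a domain with $0<\mu_X<\mu_\Omega<\infty$, in
which $-\Delta-\mu_\Omega V$ is critical. Let $B\Subset X$ be an open set
such that $\Omega\cup B$ is connected and $B\setminus\Omega$ contains a
compact set of positive capacity. Then \eqref{gap} holds, and so
$\mu_{\Omega\cup B}$ is uniquely attained.
\end{theorem}

The statement in \cite{PT} asks only that $B\setminus\Omega\ne\emptyset$.
The second half of the next example shows that a capacity condition is
needed. This issue does not affect Theorem~\ref{main}.

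\begin{example}
Take $N\ge3$, $X=\R^N\setminus\{0\}$ and $V=|x|^{-2}$, and let
$\mathrm C\subsetneq X$ be a Lipschitz cone with vertex $0$. Then
$\mu_{\mathrm C}>\mu_X$, the operator $-\Delta-\mu_{\mathrm C}V$ is
critical in $\mathrm C$, and $\mu_{\mathrm C}$ is not attained
\cite[Example~1.5]{PT}. If an open set $B\Subset X$ is not contained in
$\mathrm C$, then $B\setminus\mathrm C$ contains a ball. Thus
$\mu_{\mathrm C\cup B}$ is uniquely attained whenever $\mathrm C\cup B$ is
connected.

Now let $\Omega=\mathrm C\setminus\{x_0\}$, and let $B\Subset\mathrm C$ be
a ball around $x_0$. A point has zero capacity, so
$\D(\Omega)=\D(\mathrm C)$ and $\mu_\Omega=\mu_{\mathrm C}$. By criterion
(a) of Section~\ref{seccrit}, the operator remains critical in $\Omega$.
Here $\Omega\cup B=\mathrm C\neq\Omega$, yet \eqref{gap} fails and there is
no minimizer.
\end{example}

\section{Attainment after a compact perturbation of the domain}
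This section contains the proof of Theorem~\ref{main}. We use two textbook
facts about a domain $G\subset X$.
\begin{itemize}
\item If $u\in\D(G)$, then $|u|\in\D(G)$ and
$\big|\nabla|u|\big|=|\nabla u|$ a.e.\ (cf.\ \cite[Section~7.4]{GT}).
\item If $0\le u\in H^1_{loc}(G)$ and $-\Delta u\ge0$ in $G$, then either
$u=0$ a.e.\ or $u>0$ a.e.\ in $G$. This is the minimum principle for
superharmonic functions, a consequence of the mean value inequality (see
also \cite[Theorem~8.19]{GT}).
\end{itemize}

The first assertion of the theorem is immediate, as in \cite{PT}. Choose
$\varphi\in C_0^\infty(X)$ whose quotient is less than $\mu_\Omega$. Since
$X$ is connected, some domain $B\Subset X$ contains both $\supp\varphi$
and a point of $\Omega$. Then $\Omega\cup B$ is connected and \eqref{gap}
holds.

Now let $B$ be any set as in the theorem. Write $G=\Omega\cup B$ and
$\mu=\mu_G$. The form
\[
Q(u,v)=\int_G(\nabla u\cdot\nabla v-\mu Vuv),\qquad Q(u)=Q(u,u),
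\]
is bounded and nonnegative on $\D(G)$, and the minimizers are exactly the
functions $u\ne0$ with $Q(u)=0$. Take $\chi\in C_0^\infty(X;[0,1])$ with
$\chi=1$ on $B$, and set
\[
W=|\nabla\chi|^2+\chi^2V,\qquad \ell(u)=\int_G Wu .
\]
Lemma~\ref{lemSob} applies to $W$. Since $W$ is integrable, \eqref{Sob}
and H\"older's inequality show that $\ell$ is a bounded linear functional
on $\D(G)$. The following two lemmas complete the proof.

\begin{lemma}\label{exist}
There is $w\in\D(G)$ with $\ell(w)>0$ and $Q(w)=0$.
\end{lemma}

\begin{proof}
Fix $\nu$ with $\mu<\nu<\mu_\Omega$, and take $u_k\in C_0^\infty(G)$ with
$\|u_k\|_V=1$ and $\|u_k\|^2\to\mu$. As
$(1-\chi)u_k\in C_0^\infty(\Omega)$, the definition of $\mu_\Omega$ and the
triangle inequality give
\begin{equation}\label{cut}
\sqrt\nu\le\|(1-\chi)u_k\|+\sqrt\nu\,\|\chi u_k\|_V
\le\|u_k\|+(1+\sqrt\nu)\Big(\int_G Wu_k^2\Big)^{1/2}.
\end{equation}
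Since $\|u_k\|\to\sqrt\mu<\sqrt\nu$, we get $\liminf\int_G Wu_k^2>0$.
Put $v_k=|u_k|$. By H\"older's inequality,
\[
\Big(\int_G Wv_k^2\Big)^{q-1}\le\ell(v_k)^{q-2}\int_G Wv_k^q ,
\]
and the last integral is bounded by \eqref{Sob}. Hence
$\liminf\ell(v_k)>0$. A subsequence of the bounded sequence $v_k$
converges weakly in $\D(G)$ to some $w$, and therefore $\ell(w)>0$.
Finally, $Q(v_k)=Q(u_k)\to0$, so along this subsequence
\[
0\le Q(v_k-w)=Q(v_k)-2Q(v_k,w)+Q(w)\longrightarrow-Q(w).
\]
Thus $Q(w)=0$.
\end{proof}

\begin{lemma}\label{unique}
Every $u\in\D(G)$ with $Q(u)=0$ is a multiple of $w$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality for $Q$, the equality $Q(u)=0$ is
equivalent to $Q(u,\cdot)=0$. So the zeros of $Q$ form a linear space $E$,
and they solve $-\Delta u=\mu Vu$ in $G$.

Let $0\ne u\in E$. Since $Q(|u|)=Q(u)$, both $u^\pm=(|u|\pm u)/2$ lie in
$E$, and hence they are superharmonic. One of them is nonzero, and by the
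minimum principle it is positive a.e.\ in $G$. So $u>0$ a.e.\ or $u<0$
a.e.\ in $G$. As $\ell(w)>0$, the weight $W\ge0$ does not vanish a.e.\ in
$G$, and it follows that $\ell(u)\ne0$. Thus $\ell$ is injective on $E$,
and $E=\R w$.
\end{proof}

\section{Proof of Lemma~\ref{lemSob}}\label{secSob}
Let $p'$ be the exponent conjugate to $p$. Since $p>N/2$, we can choose
$q>2$ so that $s=qp'$ satisfies $s\le 2N/(N-2)$ if $N\ge3$. If $N=2$, then
$s<\infty$ for any choice of $q$; if $N=1$, the value $s=\infty$ is
allowed. We claim that for every compact $K\subset X$,
\begin{equation}\label{loc}
\|u\|_{L^s(K)}\le C_K\|u\|\qquad\text{for all } u\in C_0^\infty(X).
\end{equation}
For $N\ge3$ this follows from Sobolev's inequality. For $N\le2$, take a
smooth domain $U$ with $K\subset U\Subset X$ and $\int_UV>0$, and let
$\bar u$ be the mean of $u$ over $U$. The Sobolev--Poincar\'e inequality
gives $\|u-\bar u\|_{L^s(U)}\le C\|u\|$. Together with \eqref{Hardy} and
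H\"older's inequality, it also gives
\[
|\bar u|\Big(\int_UV\Big)^{1/2}
\le\|u\|_V+\|V\|_{L^p(U)}^{1/2}\|u-\bar u\|_{L^{2p'}(U)}\le C\|u\|.
\]
These two bounds prove \eqref{loc}.

By \eqref{loc}, a sequence in $C_0^\infty(X)$ that is Cauchy for
$\|\cdot\|$ converges in $H^1_{loc}(X)$ and in $L^s_{loc}(X)$. The gradient
of its limit is the $L^2$ limit of the gradients. This yields the
imbedding, and extends \eqref{loc} to $\D(X)$. Now \eqref{Sob} follows from
$\int_X W|u|^q\le\|W\|_{L^p}\|u\|_{L^s(\supp W)}^q$. \qed

\section{Perturbation of a critical domain}\label{seccrit}
It remains to prove Theorem~\ref{critical}. We quote two results of
criticality theory, neither of which was needed for Theorem~\ref{main}.
Suppose that $Q(u)=\|u\|^2-\mu\|u\|_V^2$ is nonnegative on
$C_0^\infty(U)$, where $U\subset X$ is a domain.
\begin{itemize}
\item[(a)] The operator $-\Delta-\mu V$ is critical in $U$ if and only if
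there are $\varphi_k\in C_0^\infty(U)$ with $Q(\varphi_k)\to0$ that
converge in $L^2_{loc}(U)$ to a positive function
\cite[Corollary~1.6]{PT2}.
\item[(b)] The equation $-\Delta h=\mu Vh$ has a positive continuous
solution $h\in H^1_{loc}(U)$, and $Q(u)=\int_U h^2|\nabla(u/h)|^2$ for all
$u\in C_0^\infty(U)$; see \cite{A} and \cite[Section~2]{PT2}.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{critical}]
Let $G=\Omega\cup B$, and suppose that $\mu_G=\mu_\Omega=:\mu$. Take
$\varphi_k$ from (a) with $U=\Omega$, and $h$ from (b) with $U=G$. The
functions $f_k=\varphi_k/h$ satisfy $\nabla f_k\to0$ in $L^2_{loc}(G)$, and
they converge in $L^2_{loc}(\Omega)$ to a positive function. Since $G$ is
connected, Poincar\'e's inequality shows that $f_k$ converges in
$H^1_{loc}(G)$ to a constant $c>0$.

Let $F\subset B\setminus\Omega$ be compact, and let $\psi\in C_0^\infty(G)$
equal $1$ near $F$. Each $f_k$ vanishes near $F$. So the functions
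$\psi(1-f_k/c)$ equal $1$ near $F$, while they tend to zero in
$H^1(\R^N)$. Thus every such $F$ has zero capacity, contrary to the
hypothesis. This proves \eqref{gap}, and Theorem~\ref{main} gives the rest.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} S.~Agmon, On positivity and decay of solutions of second order
elliptic equations on Riemannian manifolds, in \emph{Methods of Functional
Analysis and Theory of Elliptic Equations}, Liguori, Naples, 1983, 19--52.

\bibitem{BM} H.~Brezis and M.~Marcus, Hardy's inequalities revisited,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} \textbf{25} (1997),
217--237.

\bibitem{DP} U.~Das and Y.~Pinchover, The space of Hardy-weights for
quasilinear equations: Maz'ya-type characterization and sufficient
conditions for existence of minimizers, arXiv:2202.12324.

\bibitem{FM} M.~M.~Fall and R.~Musina, Hardy--Poincar\'e inequalities with
boundary singularities, arXiv:1005.3400.

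\bibitem{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{G} L.~Gross, Existence and uniqueness of physical ground states,
\emph{J. Funct. Anal.} \textbf{10} (1972), 52--109.

\bibitem{MMP} M.~Marcus, V.~J.~Mizel and Y.~Pinchover, On the best constant
for Hardy's inequality in $\R^n$, \emph{Trans. Amer. Math. Soc.}
\textbf{350} (1998), 3237--3255.

\bibitem{PT} Y.~Pinchover and K.~Tintarev, Existence of minimizers for
Schr\"odinger operators under domain perturbations with application to
Hardy's inequality, \emph{Indiana Univ. Math. J.} \textbf{54} (2005),
1061--1074. Numbering as in arXiv:math/0410078.

\bibitem{PT2} Y.~Pinchover and K.~Tintarev, A ground state alternative for
singular Schr\"odinger operators, \emph{J. Funct. Anal.} \textbf{230}
(2006), 65--77. Numbering as in arXiv:math/0411658.

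\bibitem{S} D.~Smets, A concentration-compactness lemma with applications
to singular eigenvalue problems, \emph{J. Funct. Anal.} \textbf{167}
(1999), 463--480.

\bibitem{T} A.~Tertikas, Critical phenomena in linear elliptic problems,
\emph{J. Funct. Anal.} \textbf{154} (1998), 42--66.
\end{thebibliography}

\end{document}
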